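\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bL}{\mathbf L}
\newcommand{\bE}{\mathbf E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GDC}{GDC}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\diag}{diag}

\title{The growth of the Grassmann Distance Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
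Lerario and Rosana proved that the Grassmann Distance Complexity of a smooth hypersurface of degree $d$ in $G(k,n)$ is $O(d^{k(n+5)})$. We show that for $d\ge2$ its largest value is $(kd-1)^{k(n-k)}$, up to a factor $(n/k)^{O(k^2)}$ with an absolute constant in the exponent. This gives the optimal exponent of $d$ and the exact exponential rate in $n$. For $d=1$ and $k\ge 2$ the same holds with a constant depending on $k$. We also prove bounds in every codimension, and show that the largest value is asymptotic to the B\'ezout number $\deg G(k,n)\cdot d^{k(n-k)}$ only for projective spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G(k,n)$ be the Grassmannian of $k$--planes in $\R^n$ with its orthogonally invariant metric. Write $\delta_\bL$ for the Riemannian distance from a plane $\bL$ and $\cut(\bL)$ for its cut locus. Lerario and Rosana \cite{LR} defined the \emph{Grassmann Distance Complexity} $\GDC(X)$ of a subanalytic submanifold $X$ as the largest number of critical points of $\delta_\bL$ on $X\setminus\cut(\bL)$, for generic $\bL$. It plays the role of the Euclidean Distance Degree \cite{DHOST} for a distance which is not algebraic. For a smooth hypersurface of degree $d$ in the Pl\"ucker coordinates, they proved \cite[Theorem 5 and Section 3.7]{LR} that
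\begin{equation}\label{eq:LR}
\GDC(X)\le c_1(k,n)\,d^{\,k(n+5)}.
\end{equation}

How large can this number really be? We know of no improvement of \eqref{eq:LR}. The later papers \cite{FRS,FHR} study an algebraic counterpart, based on the chordal distance. The general Pfaffian B\'ezout theorem \cite{Kh,LN} costs one power of the degree for each variable and one for each transcendental function, and this cost is unavoidable in general \cite{BHH}.

In this paper we do three things.
\begin{enumerate}
\item We determine the growth of the largest complexity of a hypersurface, simultaneously in $k$, $n$ and $d$.
\item We give explicit B\'ezout--type bounds in every codimension.
\item We show that the cut locus pushes the leading coefficient above its algebraic value.
\end{enumerate}

Throughout, $1\le k\le n-k$ and
\[
m:=n-k,\qquad N:=km=\dim G(k,n),\qquad D:=\deg G(k,n)=N!\prod_{i=0}^{k-1}\frac{i!}{(m+i)!}.
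\]

\subsection{The Largest Complexity of a Hypersurface}

Let $M(k,n,d)$ be the maximum of $\GDC(X)$ over the smooth hypersurfaces $X\subset G(k,n)$ of degree $d$. Our main result is the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $k,n$ and all $d\ge2$,
\[
\Big(\frac nk\Big)^{-Ck^2}(kd-1)^{k(n-k)}\ \le\ M(k,n,d)\ \le\ \Big(\frac nk\Big)^{Ck^2}(kd-1)^{k(n-k)}.
\]
For $d=1$ and $k\ge2$ the upper bound is unchanged, and the lower bound holds with a constant $C$ depending on $k$.
\end{theorem}

Thus the optimal exponent in \eqref{eq:LR} is $k(n-k)$. Moreover, for $d\ge2$ the ratio $M(k,n,d)^{1/N}/(kd-1)$ lies between two positive absolute constants, and it tends to $1$ as $k/n\to0$, uniformly in $k$ and $d$.

\subsection{Explicit Bounds in Every Codimension}

Set
\[
q:=\frac{k^2+5k+2}{2},\qquad A(k,n):=2^{k(k-1)}(13kN)^k\binom{N+q}{q}.
\]

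\begin{theorem}\label{thm:explicit}
Let $1\le c\le N$ and $d=d_1\ge\dots\ge d_c\ge1$, with $kd\ge2$.
\begin{enumerate}
\item[(i)] Let $X\subset G(k,n)$ be a smooth semialgebraic submanifold of codimension $c$. Suppose that $c$ forms of degrees $d_1,\dots,d_c$ vanish on $X$ and have independent differentials on a dense subset of $X$. Then
\[
\GDC(X)\le A(k,n)\binom Nc\,k^c\,d_1\cdots d_c\,(kd-1)^{N-c}.
\]
\item[(ii)] There is a smooth complete intersection $X$ of these degrees with
\[
\GDC(X)\ge D\,d_1\cdots d_c\,(d-1)^{N-c}.
\]
\end{enumerate}
\end{theorem}

For example, $2d(d-1)^3\le M(2,4,d)\le 1.4\cdot10^9\,d^4$, whereas \eqref{eq:LR} gives about $10^{50}d^{18}$.

The proof of (i) uses Khovanskii's version of Rolle's theorem \cite{Kh}. The critical equations can be written so that their degree in the auxiliary variables does not depend on $d$. The successive Jacobians inherit this property, so the auxiliary variables cost no power of $d$. Multihomogeneity of such Jacobians was used for fewnomials by Bihan and Sottile \cite{BS}.

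\subsection{The Leading Coefficient}

The lower bound in Theorem~\ref{thm:explicit} is asymptotic, for $c=1$, to the B\'ezout number $Dd^N$ of $N$ forms of degree $d$. One might expect this to be the true asymptotic value. It is not, unless $k=1$.

\begin{theorem}\label{thm:excess}
If $k=1$, then $M(k,n,d)\sim Dd^N$ as $d\to\infty$. If $k\ge2$, then
\[
\liminf_{d\to\infty}\frac{M(k,n,d)}{d^N}\ \ge\ D+\frac1{4D}.
\]
\end{theorem}

We do not determine the leading coefficient for $k\ge2$, nor whether the constant in Theorem~\ref{thm:main} can be taken absolute when $d=1$.

\section{Preliminaries}

\subsection{The affine chart}

The function $\delta_\bL^2$ is the sum of the squared principal angles with $\bL$, and $\cut(\bL)$ is the set where one of these angles is $\pi/2$; see \cite{Wo} and \cite[Sections 2.2 and 3.1]{LR}. Let $\bL_0$ be the span of $e_1,\dots,e_k$. Sending a matrix to its graph identifies $\R^{m\times k}$ with $G(k,n)\setminus\cut(\bL_0)$. The principal angles between $\bL_0$ and $B$ are the arctangents of the singular values of $B$. Hence
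\begin{equation}\label{eq:F}
F(B):=\delta^2_{\bL_0}(B)=\tr\psi(B^\top B),\qquad \nabla F(B)=2B\,\psi'(B^\top B),
\end{equation}
where $\psi(s)=(\arctan\sqrt s)^2$ is analytic for $s>-1$ and
\[
\psi'(t^2)=\frac{\arctan t}{t(1+t^2)}.
\]
In particular $F$ is analytic, and $\nabla F$ vanishes only at $0$.

In this chart the forms of degree $d$ become the space $\cP_d$ spanned by the products of at most $d$ minors of $B$. Its elements are polynomials of degree at most $kd$. The space $\cP_d$ is invariant under the substitutions
\begin{equation}\label{eq:subst}
B\mapsto R_1BR_2+B_0,\qquad R_1\in GL_m(\R),\quad R_2\in GL_k(\R),
\end{equation}
because these are induced by linear automorphisms of $\R^n$.

\subsection{Nondegenerate critical points}\label{sec:nondeg}

``Generic'' means outside a nowhere dense subanalytic set. Thus $\GDC(X)$ is the largest value that the number of critical points takes on a nonempty open set of planes $\bL$.

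A zero of a smooth map is \emph{regular} if the differential there is surjective. Critical points on a zero set are always taken among the regular zeros. By the implicit function theorem, a nondegenerate critical point persists, and remains nondegenerate, when the function and the equations are perturbed slightly in $C^2$ near it. We use this repeatedly.

For a function $p$ and a coordinate $x_1$, let $\nu(p;x_1)$ be the number of nondegenerate critical points of $x_1$ on $\{p=0\}$.

\begin{lemma}\label{lem:generic}
\begin{enumerate}
\item[(i)] Let $X$ be a smooth semialgebraic submanifold and $X'\subset X$ a nowhere dense semialgebraic subset. For almost every $\bL$, the critical points of $\delta_\bL^2$ on $X\setminus\cut(\bL)$ are nondegenerate and avoid $X'$.
\item[(ii)] Let $p_j\in\cP_{d_j}$. Suppose that, for some $\bL$, the function $\delta^2_\bL$ has $s$ nondegenerate critical points on $\{p_1=\dots=p_c=0\}\setminus\cut(\bL)$. Then $\GDC(X)\ge s$ for some smooth complete intersection $X$ of degrees $d_1,\dots,d_c$.
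\item[(iii)] If $p\in\cP_d$ and $x$ is an entry of $B$, then $M(k,n,d)\ge\nu(p;x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The gradient of $\delta^2_\bL$ at $\bE\notin\cut(\bL)$ is $-2\exp_\bE^{-1}(\bL)$, which is a local diffeomorphism in $\bL$. So the critical pairs $(\bE,\bL)$ are cut out transversally, and form an $N$--manifold on which the projection to $X$ is a submersion. The part over $X'$ has dimension less than $N$. Now apply Sard's theorem to the projection $(\bE,\bL)\mapsto\bL$.

(ii) By Bertini's theorem, an arbitrarily small real perturbation of the $p_j$ defines a smooth complete intersection $X$. The $s$ points persist for an open set of planes $\bL\notin X$.

(iii) We may assume $x=B_{11}$. Choose $B_0$ with $\partial F/\partial B_{11}(B_0)\ne0$ and put
\[
\Lambda_\eps(B)=B_0+\eps\,\diag(1,\eps,\dots,\eps)\,B\,\diag(1,\eps,\dots,\eps).
\]
As $\eps\to0$, the function $(F\circ\Lambda_\eps-F(B_0))/\eps$ converges smoothly on compact sets to a nonzero multiple of $B_{11}$. Apply (ii) to $p\circ\Lambda_\eps^{-1}\in\cP_d$.
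\end{proof}

Part (ii), applied to $p=B_{11}$ and the minimum of $F$ at $0$, shows that $M(k,n,d)\ge1$.

We say that $p(x,y)$ \emph{reduces} to $\phi(x)$ on an open set if $p(x,\cdot)$ has there a nondegenerate critical point $y(x)$, smooth in $x$, with $p(x,y(x))=\phi(x)$. Then $d\phi=d_xp$, and the Hessian of $\phi$ is a Schur complement of the Hessian of $p$. Consequently reductions can be composed, and
\begin{equation}\label{eq:reduce}
\nu(p;x_1)\ge\nu(\phi;x_1).
\end{equation}

\subsection{Lattice words}

Let $\cW(m)$ be the set of words $w=w_1\cdots w_N$ in the letters $1,\dots,k$ in which every letter occurs $m$ times and, in each prefix, the letter $a$ occurs at least as often as $a+1$. Such a word builds the $k\times m$ rectangle through a chain of Young diagrams, by adding the $i$--th cell to row $w_i$. By the hook length formula, $|\cW(m)|=D$. Put
\[
\Delta(m):=\log\frac{k^{km}}{|\cW(m)|}.
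\]
These definitions make sense for every $m\ge1$. Since $w_1=1$, we have $\Delta(m)\ge\log k$.

We can write $D=\frac{N!}{m!^k}\prod_{i<k}\binom{m+i}{i}^{-1}$. The first factor is the largest multinomial coefficient, so it is at least $k^N/(N+1)^k$. Also $\binom{m+i}{i}\le\binom nk\le(3n/k)^k$. The resulting bound on $\Delta$ increases with $m$, and so
\begin{equation}\label{eq:Delta}
\Delta(m')\le k\log(N+1)+k^2\log(3n/k)=O\big(k^2\log(n/k)\big)\qquad(1\le m'\le m).
\end{equation}
Here we used $k\log n=O(k^2\log(n/k))$, which holds because $n/k\ge2$.

\section{The upper bound}

We need a compact form of the Khovanskii--Rolle lemma \cite{Kh} (see also \cite[Section 3]{LN}), whose proof we recall.

\begin{lemma}\label{lem:rolle}
Let $g_1,\dots,g_r$ be smooth functions on $\R^r$, with $r\ge2$ and $g_1$ proper. Let $J$ be their Jacobian determinant multiplied by a positive smooth function. If $g_1=\dots=g_r=0$ has at least $s$ regular solutions, then so does
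\[
g_1=\eps_1,\quad\dots,\quad g_{r-1}=\eps_{r-1},\quad J=\eps_r
\]
for suitable constants $\eps_i$.
\end{lemma}

\begin{proof}
By Sard's theorem, choose a small regular value $(\eps_1,\dots,\eps_{r-1},\eps)$ of $(g_1,\dots,g_r)$ whose first $r-1$ coordinates form a regular value of $(g_1,\dots,g_{r-1})$. The first $r-1$ equations define a finite union $\Gamma$ of circles. On $\Gamma$ the function $g_r-\eps$ has at least $s$ zeros, all simple. Since $J|_\Gamma$ is the derivative of $g_r$ along a nowhere vanishing vector field, it has opposite signs at consecutive zeros. Take for $\eps_r$ a small regular value of $J|_\Gamma$.
\end{proof}

We also use the multihomogeneous B\'ezout theorem \cite{MS}. Consider a square polynomial system in three groups of $n_1,n_2,n_3$ variables, whose $i$--th equation has degrees at most $a_i,b_i,c_i$ in these groups. Then the number of its regular solutions is at most the coefficient of $x^{n_1}y^{n_2}z^{n_3}$ in $\prod_i(a_ix+b_iy+c_iz)$.

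\begin{proof}[Proof of Theorem~\ref{thm:explicit}(i)]
By Lemma~\ref{lem:generic}(i) and orthogonal invariance, it suffices to bound $s$ in the following situation. We are given polynomials $p_j$ on $\R^{m\times k}$ of degrees at most $kd_j$, and $s$ nonzero nondegenerate critical points of $F$ on $Y=\{p_1=\dots=p_c=0\}$.

\emph{First step: separating the singular values.}
Let $B_0$ be one of the $s$ points. For an affine map $\Lambda$ of $\R^{m\times k}$ near the identity, it continues to a locally unique critical point $B(\Lambda)$ of $F$ on $\Lambda(Y)$, analytic in $\Lambda$. Every $B_1$ near $B_0$ arises in this way: since $dF(B_0)\ne0$, some $\Lambda$ near the identity sends $B_0$ to $B_1$ and $\ker dF(B_0)$ to $\ker dF(B_1)$. Therefore neither the determinant nor the discriminant of $B(\Lambda)^\top B(\Lambda)$ vanishes identically.

A generic $\Lambda$ near the identity works for all $s$ points and preserves degrees. So we may assume that $T:=B^\top B$ has distinct nonzero eigenvalues at each of them.

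\emph{Second step: a system with $k$ arctangents.}
Introduce unknowns $\mu\in\R^c$ and $\zeta=(S,t,\lambda,u)\in\R^q$, where $S$ is a symmetric $k\times k$ matrix, $t,\lambda\in\R^k$ and $u\in\R$. For a large constant $\varrho$ consider
\begin{align}
p_j(B)&=0 && (1\le j\le c),\tag{a}\\
\textstyle\sum_j\mu_j\nabla p_j(B)-BS&=0, \tag{b}\\
\textstyle\sum_it_i^{2j}-\tr T^j&=0 && (1\le j\le k),\tag{c}\\
\lambda_it_i(1+t_i^2)-\arctan t_i&=0 && (1\le i\le k),\tag{d}\\
(ST-TS)_{ij}&=0 && (1\le i<j\le k),\tag{e}\\
\textstyle\tr(ST^j)-\sum_i\lambda_it_i^{2j}&=0 && (0\le j<k),\tag{f}\\
|B|^2+|\mu|^2+|\zeta|^2-\varrho&=0.\tag{g}
\end{align}
These are $N+c+q$ equations in as many unknowns.

Suppose that $T$ has distinct nonzero eigenvalues. Then (c) has $2^kk!$ solutions $t$, regular by Vandermonde's formula. For each of them, (d) has the regular solution $\lambda_i=\psi'(t_i^2)$. Equations (e) and (f) form a square linear system in $S$. It is invertible, because a matrix commuting with $T$ is a polynomial in $T$ of degree less than $k$, and its solution is $S=\psi'(T)$.

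After this substitution, by \eqref{eq:F}, equations (a) and (b) are the Lagrange equations of $F/2$ on $Y$. They are regular at nondegenerate critical points. Finally (g) gives two nonzero values of $u$. So the system has at least $2^{k+1}k!\,s$ regular solutions.

\emph{Third step: removing the arctangents.}
Put $\alpha=kd-1\ge1$. Say that a polynomial has \emph{weight} $r$ if its degree is at most $r\alpha$ in $B$, at most $r$ in $\mu$, and at most $r$ in $\zeta$. Weights add under multiplication and are preserved by differentiation. Equations (a), (b), (c), (e), (f), (g) have weights $2,\,1,\,2j,\,2,\,2j+1,\,2$, respectively. The gradient of the $i$--th equation in (d), multiplied by $1+t_i^2$, has polynomial entries of weight $5$, so we assign weight $5$ to that equation. The total weight is
\[
2c+N+k(k+1)+5k+k(k-1)+k^2+2\le13N.
\]

Apply Lemma~\ref{lem:rolle} $k$ times, with (g) as the proper function, each time removing one equation (d). As $J$ take the Jacobian determinant multiplied by the factors $1+t_i^2$ of the equations (d) that enter it. Then $J$ is a polynomial, and its weight is the total weight of the current system. The total weight therefore at most doubles at each step. We end with a polynomial system which has at least $2^{k+1}k!\,s$ regular solutions, and whose $k$ new equations have weights $2^i\cdot13N$ for $0\le i<k$.

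\emph{Fourth step: counting.}
The product of the weights of the $N+q$ equations other than (a) is
\[
\Pi=2^kk!\cdot2^{k(k-1)/2}\cdot(2k-1)!!\cdot2\cdot2^{k(k-1)/2}(13N)^k
\le2^{k+1}k!\cdot2^{k(k-1)}(13kN)^k.
\]
Equations (a) involve only $B$. So $2^{k+1}k!\,s$ is at most the coefficient of $x^Ny^cz^q$ in $\Pi\,(\alpha x+y+z)^{N+q}\prod_j(kd_jx)$, which is
\[
\Pi\,\binom{N+q}{q}\binom Nc\,k^c\,d_1\cdots d_c\,\alpha^{N-c}.\qedhere
\]
\end{proof}

For $c=1$ we obtain $M(k,n,d)\le2N\,A(k,n)\,(kd-1)^N$. Since $q\le4k^2$, we have $\log(2NA(k,n))=O(k^2\log(n/k))$. This proves the upper bound in Theorem~\ref{thm:main}.

\section{The lower bounds}

Let $\tau_d(x)=T_d(2x-1)$, where $T_d$ is the Chebyshev polynomial. It takes each value in $(-1,1)$ at $d$ simple real points. Its $d-1$ critical points are nondegenerate and lie in $(0,1)$. Its values at these points and at $0$ are $\pm1$. Sums of such polynomials in separate variables are a classical source of extremal examples, as in Chmutov's hypersurfaces.

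\subsection{Coordinates attached to a lattice word}

The next proposition is an explicit form of the sagbi degeneration of the Grassmannian \cite{HSS,SS}. The existence of linear sections consisting of $D$ real points is due to Sottile \cite{So}, and their labelling by lattice words appears in \cite{EG}. We give a proof because we also need property (ii).

\begin{proposition}\label{prop:charts}
Let $m\ge1$ be arbitrary. There are minors $V_1,\dots,V_k$ of $B$, maps $H_t:\R^{m\times k}\to\R^N$ with components in $\cP_1$, and open embeddings $\varphi_{w,t}:(\R^*)^N\to\R^{m\times k}$, for $t>0$ and $w\in\cW(m)$, with the following properties.
\begin{enumerate}
\item[(i)] $H_t\circ\varphi_{w,t}\to\mathrm{id}$ smoothly on compact sets as $t\to0$.
\item[(ii)] For $V:=V_1\cdots V_k$, the function $V(\varphi_{w,t}(h))$ is a nonzero multiple of $h_1^{\beta_1}\cdots h_N^{\beta_N}$, where $\beta_i=w_{i+1}-w_i$ and $w_{N+1}:=k+1$.
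\item[(iii)] The images of a fixed compact set under the maps $\varphi_{w,t}$ are pairwise disjoint for small $t$.
\end{enumerate}
If $m\ge k$, then $V_j$ is, up to sign, the lower right $j\times j$ minor.
\end{proposition}

\begin{proof}
Attach a variable $x_{a,j}\in\R^*$ to each cell of the $k\times m$ rectangle. Put $y_{a,j}=x_{a,1}\cdots x_{a,j}$ for $0\le j\le m$, and $y_{a,j}=0$ for all other $j$. Let $\bE(x)$ be the span of the vectors
\[
\sum_jy_{a,j}\,e_{k+1-a+j}\qquad(1\le a\le k).
\]
Up to signs, its Pl\"ucker coordinates are
\[
P_\lambda=\det\big(y_{a,\,\lambda_b-b+a}\big)_{a,b=1}^k,
\]
where $\lambda$ runs over the Young diagrams in the rectangle.

If $\lambda$ consists of $j$ full rows, only the diagonal term is nonzero, and $P_\lambda=y_{1,m}\cdots y_{j,m}$. In particular $P_\emptyset=1$. So $\bE(x)$ is the graph of a matrix $B(x)$, and the $P_\lambda$ are its minors up to signs. Let $V_j$ be the one with $j$ full rows; it uses the first $k-j$ and the last $j$ coordinates of $\R^n$.

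The span of $e_{k+1-a},\dots,e_{n+1-a}$ meets $\bE(x)$ only in the line through the $a$--th vector, as one sees from the first and last nonzero coordinates of a linear combination. This intersection is transverse, so $x$ can be recovered smoothly from $B(x)$. Hence $x\mapsto B(x)$ is an open embedding.

Let $s_1,\dots,s_N$ be the cells in the order in which $w$ adds them, and let $\kappa=N^2+1$. Define $\varphi_{w,t}(h)=B(x)$, where
\[
x_{s_i}=t^{\,i+\kappa w_i}\,\frac{h_i}{h_{i-1}}\qquad(h_0:=1).
\]
Different words give different exponents of $t$ at some cell, which proves (iii). Since $V=\prod_ix_{s_i}^{k+1-w_i}$, we also get (ii).

Define the components of $H_t$ by
\[
H_{t,i}=\sum_{|\lambda|=i}t^{-i(i+1)/2-\kappa\sum_aa\lambda_a}\,P_\lambda .
\]
The term of $P_\lambda$ indexed by a permutation $\pi$ has order at least $\kappa\sum_aa(\lambda_{\pi(a)}-\pi(a)+a)$ in $t$. The sequence $\lambda_b-b$ is strictly decreasing. By the rearrangement inequality, for $\pi\ne\mathrm{id}$ this order is at least $\kappa+\kappa\sum_aa\lambda_a$. These terms therefore contribute $O(t)$ to $H_{t,i}$.

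The diagonal term contributes a monomial in $h$ times $t$ to the power
\[
\sum_{l\,:\,s_l\in\lambda}l-\frac{i(i+1)}2 .
\]
This power is positive unless $\lambda=\{s_1,\dots,s_i\}$, and in that case the contribution is $h_i$. This proves (i).
\end{proof}

\subsection{A first construction}\label{sec:first}

By Proposition~\ref{prop:charts}, for small $t$ the map $H=H_t-(1,\dots,1)$ has $D$ distinct regular zeros $B_1,\dots,B_D$. Write $H=(H^1,\dots,H^N)$, and let $\eta_i$ be the local inverse of $H$ with $\eta_i(0)=B_i$. We may change $H$ by the substitutions \eqref{eq:subst} and by linear automorphisms of $\R^N$; its components stay in $\cP_1$.

\begin{proof}[Proof of Theorem~\ref{thm:explicit}(ii)]
Translate so that no $B_i$ is zero. Then choose linear coordinates on $\R^N$ such that $\partial_1(F\circ\eta_i)(0)\ne0$ for all $i$. Put
\[
g_1=\tau_d(x_1)+\frac1N\sum_{i>c}\tau_d(x_i),\qquad g_j=\tau_{d_j}(x_j)\quad(2\le j\le c).
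\]
The coordinate $x_1$ has $d_1\cdots d_c(d-1)^{N-c}$ nondegenerate critical points on $\{g_1=\dots=g_c=0\}$, namely the points where $\tau_d'(x_i)=0$ for all $i>c$.

Let $p_j=g_j(H^1/\eps,H^2/\eps^2,\dots,H^N/\eps^2)\in\cP_{d_j}$. Near $B_i$ use the chart $x\mapsto\eta_i(\eps x_1,\eps^2x_2,\dots,\eps^2x_N)$. In it $p_j$ becomes $g_j$, and $(F-F(B_i))/\eps$ converges to a nonzero multiple of $x_1$. For small $\eps$ all the critical points above thus reappear near each $B_i$. Lemma~\ref{lem:generic}(ii) concludes the proof.
\end{proof}

\subsection{A second construction}

For fixed $k$ and $d$, the first construction gives roughly $(kd-k)^N$ critical points. To reach $(kd-1)^N$ we use the polynomial $V$. Let $r(w)$ be the number of indices $i<N$ with $w_i=w_{i+1}$, and put
\[
Z(m):=\sum_{w\in\cW(m)}d^{\,N-r(w)}(d-1)^{r(w)}\qquad(0^0:=1).
\]

\begin{proposition}\label{prop:quotient}
For all $m,d\ge1$ there is $g\in\cP_d$ such that $g/V^2$ has at least $Z(m)/(N+1)$ nondegenerate critical points on $\{V\ne0\}$.
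\end{proposition}

\begin{proof}
The polynomial $\chi(x)=x\tau_d'(x)$ has $d$ simple real roots. Consider the pairs $(w,\xi)$ with $w\in\cW(m)$ and $\xi\in\chi^{-1}(0)^N$, such that $\xi_i\ne0$ whenever $\beta_i=0$. There are $Z(m)$ of them. The sum $\sum_i\tau_d(\xi_i)$ takes at most $N+1$ values, so some value $\sigma$ is shared by at least $Z(m)/(N+1)$ pairs. Put
\[
g_\eps(h)=\eps-\sigma+\sum_i\tau_d(h_i).
\]

Fix one of these pairs. The critical equations of $g_\eps(h)\prod_ih_i^{-2\beta_i}$ on $(\R^*)^N$ are
\[
\chi(h_i)-2\beta_i\,g_\eps(h)=0\qquad(1\le i\le N).
\]
Regard them as equations on $\R^N$. For $\eps=0$ the point $\xi$ is a solution, with Jacobian determinant
\[
\prod_i\chi'(\xi_i)\Big(1-2\sum_i\beta_i\frac{\tau_d'(\xi_i)}{\chi'(\xi_i)}\Big)
=\prod_i\chi'(\xi_i)\Big(1-2\sum_{i\,:\,\xi_i=0}\beta_i\Big).
\]
The last factor is an odd integer. So for small $\eps\ne0$ there is a regular solution $h$ near $\xi$.

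We have $g_\eps(h)\ne0$, since otherwise the equations would give $h=\xi$, whereas $g_\eps(\xi)=\eps$. If $\xi_i=0$, then $\beta_i\ne0$, so $\chi(h_i)\ne0$ and $h_i\ne0$. Thus $h$ lies in $(\R^*)^N$ and is a nondegenerate critical point.

Fix such an $\eps$ for all the pairs and let $g=g_\eps\circ H_t$. By Proposition~\ref{prop:charts}, for small $t$ the pairs give distinct nondegenerate critical points of $g/V^2$.
\end{proof}

The graph of $g/V^2$ has degree larger than $d$ in general. We lower the degree at the cost of a bounded number of rows.

\begin{proposition}\label{prop:rows}
If $k,d\ge2$ and $m>12$, then $M(k,n,d)\ge Z(m-12)/(N+1)$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:quotient} to the first $m-12$ rows of $B$, and write $V^2=U_1\cdots U_{2k}$ as a product of minors. The last twelve rows contain $6\lfloor k/2\rfloor\ge2k$ disjoint $2\times2$ blocks. Denote $2k-1$ of them by $\left(\begin{smallmatrix}u_j&a_j\\b_j&v_j\end{smallmatrix}\right)$. Let $u_{2k}$ be one more entry of these rows, and let $z$ be the vector of their remaining entries. Then
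\[
p=g+\sum_{j=1}^{2k-1}\Big(U_j\,(u_jv_j-a_jb_j)-v_ju_{j+1}\Big)-U_{2k}u_{2k}+|z|^2
\]
belongs to $\cP_d$.

As a function of the entries of the last twelve rows other than $u_1$, the polynomial $p$ is quadratic. Its Hessian is invertible where $V\ne0$, because the pairing of $v_1,\dots,v_{2k-1}$ with $u_2,\dots,u_{2k}$ is triangular with diagonal $-1$. At its critical point, $a_j=b_j=0$, $z=0$ and $u_{j+1}=U_ju_j$. So $p$ reduces on $\{V\neq0\}$ to $g-u_1V^2$, whose zero set there is the graph of $g/V^2$. Now use \eqref{eq:reduce} and Lemma~\ref{lem:generic}(iii).
\end{proof}

\subsection{Counting words}\label{sec:count}

If the sum defining $Z(m)$ ran over all words of length $N$, it would equal $kd(kd-1)^{N-1}$. We show that the restriction to lattice words costs little. The tool is Gibbs' inequality
\[
\log\sum_we^{\phi(w)}\ \ge\ \mathcal H(\sQ)+\E_\sQ\phi,
\]
valid for any probability measure $\sQ$ on a finite set, with $\mathcal H$ the Shannon entropy. For a similar use of entropy to count non--backtracking walks, see \cite{BR}.

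Assume $k\ge2$ and $kd\ge3$. Densities and the symbol $\E$ refer to the uniform probability measure on $\{1,\dots,k\}$ or on its square. For a density $f$ put $\Ent f=\E[f\log f]$. Consider the density
\[
K(a,b)=\frac{k\,(d-\mathbf 1_{a=b})}{kd-1}.
\]
Call a pair of densities $f^-,f^+$ on $\{1,\dots,k\}$ \emph{good} if $|f^\pm-1|\le\frac14$ everywhere, and \emph{bad} otherwise.

\begin{lemma}\label{lem:coupling}
Let $\cE=\Ent f^-+\Ent f^+$.
\begin{enumerate}
\item[(i)] If the pair is good, there is a density $\gamma(a,b)$ with marginals $f^-$ and $f^+$, vanishing where $K$ does, such that $\E[\gamma\log(\gamma/K)]\le5\cE$.
\item[(ii)] If the pair is bad, then $\cE\ge1/(40k)$. If moreover $d\ge2$, then $\gamma(a,b)=f^-(a)f^+(b)$ satisfies $\E[\gamma\log(\gamma/K)]\le42\,\cE$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $x\log x-x+1$ is at least $\frac25(x-1)^2$ for $|x-1|\le\frac14$, and at least $\frac1{40}$ elsewhere. This gives the first claim in (ii).

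(i) Put $\rho=-1/(kd-1)$, so that $|\rho|\le\frac12$. Solve $u+\rho v=f^--1$ and $\rho u+v=f^+-1$. The functions $u,v$ have mean zero and are bounded by $\frac12$ in absolute value. The kernel $K$ acts on functions of mean zero as multiplication by $\rho$. Hence
\[
\gamma(a,b)=K(a,b)\big(1+u(a)+v(b)\big)
\]
is a density with the required marginals. Using $\log x\le x-1$, we get
\[
\E[\gamma\log(\gamma/K)]\le\E[u^2+v^2+2\rho uv]\le\frac{\E[(f^--1)^2+(f^+-1)^2]}{1-|\rho|}\le5\cE .
\]

(ii) For $d\ge2$ we have $-\log K\le\mathbf 1_{a=b}\log2$. Also $\E[\gamma\log\gamma]=\cE$. Gibbs' inequality gives
\[
\E[\gamma\,\mathbf 1_{a=b}]\log2\le\cE+\log(1+1/k)\le41\,\cE .\qedhere
\]
\end{proof}

Choose $w\in\cW(m)$ uniformly, and let $\pi(\lambda)$ be the probability that its chain of diagrams passes through $\lambda$. Conditionally on this event, let $f^-_\lambda$ and $f^+_\lambda$ be the densities of the letters by which the chain enters and leaves $\lambda$. Given $\lambda$, the past and the future are independent. So the chain rule for entropy gives
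\[
\log|\cW(m)|=\sum_{|\lambda|<N}\pi(\lambda)\,(\log k-\Ent f^+_\lambda),
\]
and a similar identity holds backwards. With $\cE_\lambda=\Ent f_\lambda^-+\Ent f_\lambda^+$, we obtain
\begin{equation}\label{eq:budget}
\sum_{0<|\lambda|<N}\pi(\lambda)\,\cE_\lambda\le2\Delta(m),\qquad\sum_{0<|\lambda|<N}\pi(\lambda)=N-1.
\end{equation}

For $0<|\lambda|<N$, call $\lambda$ good or bad according to the pair $f^\pm_\lambda$. Let $\gamma_\lambda$ be the density from Lemma~\ref{lem:coupling}(i) if $\lambda$ is good, and the product density if it is bad. Define a new random word, with law $\sQ$, as follows. It starts with $1$. Having entered $\lambda$ by the letter $a$, it continues with the letter $b$ with probability $\gamma_\lambda(a,b)/(kf_\lambda^-(a))$.

By induction on $|\lambda|$, each step from one diagram to the next has the same probability under $\sQ$ as under the uniform measure. In particular $\sQ$ is supported on $\cW(m)$ and visits $\lambda$ with probability $\pi(\lambda)$. The chain rule gives
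\begin{equation}\label{eq:HQ}
\mathcal H(\sQ)=\sum_{0<|\lambda|<N}\pi(\lambda)\big(\log k+\Ent f^-_\lambda-\Ent\gamma_\lambda\big).
\end{equation}
Each bracket is a conditional entropy, hence nonnegative.

\begin{proposition}\label{prop:count}
For $k,d\ge2$ and $m\ge1$ we have $Z(m)\ge(kd-1)^Ne^{-85\Delta(m)}$.
\end{proposition}

\begin{proof}
We have $Z(m)=d\,(d-\frac1k)^{N-1}\sum_w\prod_{i<N}K(w_i,w_{i+1})$. By Gibbs' inequality and \eqref{eq:HQ},
\[
\log\sum_w\prod_{i<N}K(w_i,w_{i+1})\ge\sum_{0<|\lambda|<N}\pi(\lambda)\Big(\log k-\E\big[\gamma_\lambda\log(\gamma_\lambda/K)\big]\Big).
\]
By Lemma~\ref{lem:coupling} and \eqref{eq:budget}, the right side is at least $(N-1)\log k-84\Delta(m)$. It remains to recall that $\Delta(m)\ge\log k$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main} for $d\ge2$]
For $k=1$ it follows from Theorem~\ref{thm:explicit}(ii). Let $k\ge2$. If $m\le12d$, the same theorem gives
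\[
M(k,n,d)\ge D(d-1)^N\ge e^{-\Delta(m)}\,4^{-N/d}(kd)^N\ge e^{-\Delta(m)}\,4^{-12k}(kd)^N.
\]
If $m>12d$, then $kd\le N$, and Propositions~\ref{prop:rows} and~\ref{prop:count} give
\[
M(k,n,d)\ge\frac{e^{-85\Delta(m-12)}}{(N+1)\,N^{12k}}\,(kd-1)^N.
\]
In both cases we conclude by \eqref{eq:Delta}.
\end{proof}

\subsection{Hyperplane sections}

Let $d=1$. For $k=2$ the lower bound follows from $M(k,n,1)\ge1$, so assume $k\ge3$. We first replace the construction of Proposition~\ref{prop:rows}.

Call a polynomial in finitely many row vectors of length $k$ \emph{attainable} if some linear combination of minors, formed from these rows and finitely many auxiliary rows, reduces to it everywhere. Attainable polynomials form a vector space, as one sees by using disjoint sets of auxiliary rows. A polynomial obtained from an attainable one by reduction over some of its rows is attainable.

\begin{lemma}\label{lem:attain}
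For $k\ge3$ every polynomial is attainable.
\end{lemma}

\begin{proof}
Constants and single entries are minors. Let $z_a$ and $z'_b$ be entries of two rows, possibly equal. Choose $j\notin\{a,b\}$ and $i\notin\{b,j\}$. Let $W,W'$ be $k\times k$ matrices made of new rows, and consider
\[
\sum_{s,t}(W_{st}W'_{ts}-W_{ss}W'_{tt})+(z_aW_{ij}-z_jW_{ia})-(z'_bW'_{ji}-z'_iW'_{jb}).
\]
This is a combination of $2\times2$ minors. The first sum is the pairing $\tr(WW')-\tr W\tr W'$, which is nondegenerate.

With $E_{st}$ the matrix units, the critical equations in $W'$ read $W-(\tr W)I=z'_bE_{ij}-z'_iE_{bj}$. The right side has trace zero, so it equals $W$. The critical value is then $z_aW_{ij}-z_jW_{ia}=z_az'_b$. Thus quadratic polynomials are attainable.

Now let $x$ stand for a set of rows, and let $y,\mu$ be two more rows. For a polynomial map $\theta(x)$ with values in $\R^k$, the function
\[
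\phi(x,y)+\langle\mu,\theta(x)-y\rangle
\]
reduces to $\phi(x,\theta(x))$. So we may substitute $\theta(x)$ for a row in an attainable polynomial whenever $\langle\mu,\theta(x)\rangle$ is attainable.

This applies to linear $\theta$. Substituting in the three rows of a $3\times3$ minor, we attain all cubic monomials. Hence it also applies to quadratic $\theta$. Replacing an entry by a product of two entries, we attain all monomials by induction on the degree.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main} for $d=1$]
Constants in this proof depend only on $k\ge3$.

\emph{First step: reduction to counting words.}
If there are at least $k$ rows, $V$ is a fixed polynomial in the last $k$ of them, up to sign. Take a new row $u$ and apply Lemma~\ref{lem:attain} to $-u_1V^2+u_2^2+\dots+u_k^2$. Let $r$ be the number of new rows used, including $u$; it depends only on $k$. Adding the polynomial $g$ of Proposition~\ref{prop:quotient}, we obtain an element of $\cP_1$ that reduces to $g-u_1V^2$. As in Proposition~\ref{prop:rows},
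\begin{equation}\label{eq:d1}
M(k,n,1)\ge \frac{Z(m-r)}{N+1}\qquad(m\ge k+r).
\end{equation}
Here $Z$ counts the lattice words without equal adjacent letters.

\emph{Second step: many words have few repetitions.}
Let $1\le m'\le m$ and $N'=km'$. Construct $\sQ$ on $\cW(m')$ as in Section~\ref{sec:count}. A word in its support can repeat a letter only at a bad diagram. Let $b(w)$ be the number of bad diagrams that $w$ visits. By Lemma~\ref{lem:coupling}(ii) and \eqref{eq:budget}, $\E_\sQ b\le80k\,\Delta(m')$.

At a good diagram, $K=k/(k-1)$ on the support of $\gamma_\lambda$, so the bracket in \eqref{eq:HQ} is at least $\log(k-1)-5\cE_\lambda$. Let $n_b$ be the number of words in the support with $b(w)=b$. Gibbs' inequality, \eqref{eq:budget} and \eqref{eq:Delta} give
\[
\sum_bn_b\,4^{-b}\ge(k-1)^{N'}n^{-C_1}.
\]

On the other hand, generate a word of the support by choosing each letter uniformly among the possible continuations. There are at most $k-1$ choices at a good diagram, and at most $k\le2(k-1)$ at a bad one. Each word thus has probability at least $2^{-b(w)}(k-1)^{-N'}$, and so $n_b\le2^b(k-1)^{N'}$.

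Put $b_0=\lceil\log_2(2n^{C_1})\rceil$. The terms with $b>b_0$ contribute at most half of the lower bound above. Hence at least $\frac12(k-1)^{N'}n^{-C_1}$ words of the support have $b(w)\le b_0$.

\emph{Third step: removing the repetitions.}
In each of these words, insert between any two equal adjacent letters $a\,a$ the string
\[
\begin{cases}
2\,1\,3\cdots k&\text{if }a=1,\\
1\,2\,3\cdots k&\text{if }1<a<k,\\
1\cdots(k-2)\;k\;(k-1)&\text{if }a=k.
\end{cases}
\]
Then append copies of $12\cdots k$ until $b_0$ strings have been added in total. The first string is allowed because it follows a letter $1$, and the third because it precedes a letter $k$. So the result lies in $\cW(m'+b_0)$, and it has no equal adjacent letters.

The original word can be read off from left to right, once we know for each successive bad diagram whether an insertion took place. The map is therefore at most $2^{b_0}$--to--one, and
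\[
Z(m'+b_0)\ge(k-1)^{km'}n^{-C_2}.
\]
If $m-r-b_0\ge k$, take $m'=m-r-b_0$ and use \eqref{eq:d1} to get $M(k,n,1)\ge(k-1)^Nn^{-C_3}$. Otherwise $m=O(\log n)$, and the same bound follows from $M(k,n,1)\ge1$. This completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{The cut locus and the leading coefficient}

For $k\ge2$ the level sets of $\delta_\bL$ change direction across the cut locus. A hypersurface can then have many tangencies with one direction on one side, and further tangencies with another direction on the other side.

\begin{proof}[Proof of Theorem~\ref{thm:excess}]
If $k=1$, then $D=1$ and $F$ is an increasing function of $|B|^2$. By \cite[Proposition 2.6]{DHOST}, the Euclidean Distance Degree of a hypersurface of degree at most $d$ in $N$ variables is at most $d\sum_{i<N}(d-1)^i$. This bounds the number of nondegenerate critical points. Theorem~\ref{thm:explicit}(ii) gives the matching lower bound. From now on $k\ge2$.

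\emph{First step: the distance near a cut point.}
Let $\bL$ be spanned by $e_{k+1},\,e_2+e_{k+2},\,e_3,\dots,e_k$. Its principal angles with the point $B=0$ are $\frac\pi2,\frac\pi4,0,\dots,0$. Take the matrix of inner products between the normalized basis of $\bL$ and the orthonormalized standard basis of the graph of $B$. Up to $O(|B|^2)$, its first row is $(B_{1j})_j$, its second row is $\frac1{\sqrt2}(\mathbf 1_{j=2}+B_{2j})_j$, and its other rows are those of the identity. Its singular values are the cosines of the principal angles.

Near $B=0$, define $\sigma$ by requiring that $\sin\sigma$ be the determinant of this matrix divided by the product of its $k-1$ largest singular values. Let $\Theta$ be the sum of the squares of the $k-1$ smallest angles. The smallest singular value is separated from the others, so $\sigma$ and $\Theta$ are analytic. The largest angle is $\frac\pi2-|\sigma|$. Therefore the cut locus is locally $\{\sigma=0\}$, and
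\[
\delta_\bL^2=F_\pm:=\Theta+\big(\tfrac\pi2\mp\sigma\big)^2\quad\text{on }\{\pm\sigma>0\}.
\]
The expansion above gives $d\sigma(0)=B_{11}$ and $d\Theta(0)=-\frac\pi2B_{22}$, so
\[
dF_\pm(0)=-\tfrac\pi2\,(B_{22}\pm2B_{11}).
\]

\emph{Second step: placing the linear section.}
Take $H$, $B_i$, $\eta_i$ as in Section~\ref{sec:first}, and put $A_i=d\eta_i(0)$. Let $\ell_1,\ell_2$ be generic linear forms of rank one, that is, of the shape $B\mapsto a^\top Bb$. Then $\ell_1$ takes distinct values at the $B_i$.

Moreover, $(\ell_2-2\ell_1)A_i$ and $(\ell_2+2\ell_1)A_j$ are linearly independent for all $i,j$. Otherwise, for some $i,j$, they would be dependent for all $\ell_1,\ell_2$. Letting $\ell_1\to0$, every form of rank one would be an eigenvector of $\ell\mapsto\ell A_iA_j^{-1}$. These forms make up an irreducible variety which spans the dual space, so $A_iA_j^{-1}$ would be scalar. But then $\ell_1$ and $\ell_2$ would always be dependent, which is false.

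Number the points so that $\ell_1$ is smallest at $B_1$. By \eqref{eq:subst} we may assume $B_1=0$, $\ell_1=B_{11}$ and $\ell_2=B_{22}$. Now replace $H(B)$ by $H(B/s)$ with $s>0$ small. Then all the $B_i$ are near $0$, and $\sigma(B_i)>0$ for $i\ge2$. Also, the differential of $F_-\circ\eta_1$ at $0$ is independent of that of $\sigma\circ\eta_1$, and of that of each $F_+\circ\eta_i$. So we can choose linear coordinates on $\R^N$ with
\[
d(F_-\circ\eta_1)(0)=dx_1,\qquad\partial_2(\sigma\circ\eta_1)(0)>0,\qquad\partial_2(F_+\circ\eta_i)(0)\ne0\quad(1\le i\le D).
\]

Use the charts $x\mapsto\eta_i(\eps^3x_1,\eps^2x_2,\eps^3x_3,\dots,\eps^3x_N)$ and let $\eps\to0^+$. After subtracting constants and rescaling, $F_+$ converges to $x_2$ in every chart. In the first chart $F_-$ converges to $x_1$, and $\sigma/\eps^2$ converges to a positive multiple of $x_2$.

Let $g$ be any polynomial of degree at most $d$ on $\R^N$. Let $\nu_+$ be the number of nondegenerate critical points of $x_2$ on $\{g=0,\ x_2>0\}$, and $\nu_-$ that of $x_1$ on $\{g=0,\ x_2<0\}$. Pulling back $g$ as in Section~\ref{sec:first}, we obtain
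\begin{equation}\label{eq:two}
M(k,n,d)\ge D\,\nu_++\nu_- .
\end{equation}

\emph{Third step: a plane curve.}
Write $d=a+b$ with $a,b\ge1$. Let $P(x_1)$ and $Q(x_2)$ have degrees $a$ and $b$, with all their roots simple and in $(0,1)$. Put $R=\prod_{j=1}^d(x_2-x_1+j)$, and consider the curve $PQ=\eps R$ for small $\eps\ne0$.

Let $\xi$ be a root of $P$. Near the line $x_1=\xi$, on compact sets away from the roots of $Q$, the curve is the graph
\[
x_1=\xi+\eps\,\frac{R(\xi,x_2)}{P'(\xi)\,Q(x_2)}+O(\eps^2).
\]
The function $R(\xi,\cdot)/Q$ has $d$ negative zeros and $b$ positive poles. So it has $d-1$ local extrema between consecutive zeros, and $b-1$ between consecutive poles. The numerator of its derivative has degree at most $d+b-1$ and vanishes to odd order at each extremum. Hence all these extrema are nondegenerate. This gives $a(d-1)$ nondegenerate critical points of $x_1$ with $x_2<0$.

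In the same way, for a root $\xi$ of $Q$, the function $R(\cdot,\xi)/P$ has $d$ zeros greater than $1$ and $a$ poles less than $1$. This gives $b(d+a-2)$ nondegenerate critical points of $x_2$ with $x_2>0$.

Finally take $g=PQ-\eps R+\eps'\sum_{i\ge3}\tau_d(x_i)$, with $\eps'\ne0$ small enough. This multiplies both counts by $(d-1)^{N-2}$. By \eqref{eq:two},
\[
M(k,n,d)\ge(d-1)^{N-2}\Big(D\,(d-a)(d+a-2)+a(d-1)\Big).
\]
For $a=\lfloor d/(2D)\rfloor$ the right side is $\big(D+\frac1{4D}+o(1)\big)d^N$.
\end{proof}

\section{Table of notations}

\noindent
\begin{tabular}{p{0.2\textwidth}p{0.72\textwidth}}
$m$, $N$, $D$ & $n-k$, the dimension of $G(k,n)$, and its degree.\\
$M(k,n,d)$ & Largest complexity of a smooth hypersurface of degree $d$.\\
$F$ & Squared distance from the origin of the chart $\R^{m\times k}$.\\
$\cP_d$ & Span of the products of at most $d$ minors.\\
$\nu(p;x_1)$ & Number of nondegenerate critical points of $x_1$ on $\{p=0\}$.\\
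$\cW(m)$, $\Delta(m)$ & Lattice words of the $k\times m$ rectangle, and $\log(k^{km}/|\cW(m)|)$.\\
$\tau_d$ & Chebyshev polynomial of the interval $[0,1]$.\\
$H_t$, $\varphi_{w,t}$, $V$ & The maps and the product of minors in Proposition~\ref{prop:charts}.\\
$Z(m)$ & The weighted count $\sum_wd^{N-r(w)}(d-1)^{r(w)}$.
\end{tabular}

\end{document}
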